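\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcounter{lemma} \newcounter{theorem} \newcounter{property}
\newcounter{corol} \newcounter{remark} \newcounter{example}
\newenvironment{lemma}{\par\medskip\refstepcounter{lemma}\textbf{Lemma \thelemma.}\ \itshape}{\par\medskip}
\newenvironment{theorem}{\par\medskip\refstepcounter{theorem}\textbf{Theorem \thetheorem.}\ \itshape}{\par\medskip}
\newenvironment{property}{\par\medskip\refstepcounter{property}\textbf{Proposition \theproperty.}\ \itshape}{\par\medskip}
\newenvironment{corollary}{\par\medskip\refstepcounter{corol}\textbf{Corollary \thecorol.}\ \itshape}{\par\medskip}
\newenvironment{remark}{\par\medskip\refstepcounter{remark}\textbf{Remark \theremark.}\ }{\par\medskip}
\newenvironment{example}{\par\medskip\refstepcounter{example}\textbf{Example \theexample.}\ }{\par\medskip}

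\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Necessary and sufficient conditions for preserving continuity of the von Neumann entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\pagebreak

\section{Introduction}

The von Neumann entropy $H$ of an infinite-dimensional quantum system is discontinuous at every state where it is finite. One therefore works on subsets on which it is continuous, and needs to know how to recognize such subsets and which transformations produce new ones. The standard examples are the sets of states with bounded mean energy for a Hamiltonian $G$ such that $\Tr e^{-\beta G}<+\infty$ for all $\beta>0$ \cite{W}. On these sets the modulus of continuity of the entropy was estimated by Winter \cite{Win} and found exactly by Becker, Datta, Jabbour and Shirokov \cite{BDJS}.

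A general method was given by Shirokov in \cite{Sh}. He approximates $H$ by functions $H_k$ built from decompositions into operators of rank $\leq k$. A set has the \emph{uniform approximation property} (UA-property) if $\Delta_k=H-H_k$ tends to zero uniformly on it. His main result \cite[Theorem 2]{Sh} has three parts. The UA-property implies continuity of the entropy. The converse holds for compact sets. Finally, continuity survives a number of set-operations, including the action of a family of quantum operations whose Kraus operators satisfy two sufficient conditions.

The method was later used to estimate jumps of the entropy along converging sequences \cite{DJ} and to study the output entropy of positive maps \cite{OE}. A single map preserves continuity of the entropy if and only if its output entropy is bounded on pure states \cite{PCE}. Shirokov and Bulinski \cite{SB} divided the channels with this property into three classes: those with bounded output entropy, those with bounded entropy exchange, and the remaining ones. They gave sufficient conditions in terms of Kraus operators, but the structure of the third class remained unknown. They conjectured that a tensor product with a factor from this class never preserves continuity.

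In this paper we replace the conditions of \cite[Theorem 2]{Sh} by necessary and sufficient ones, and we compute exactly the loss of continuity when they fail. We first find $\Delta_k$ in closed form (theorem \ref{formula}). It follows that for an \emph{arbitrary} set $\A$ of positive trace-class operators the supremum $J(\A)$ of the jumps of the entropy on the operators dominated by elements of $\A$ is
$$
J(\A)=\lim_{k\to\infty}\sup_{A\in\A}\Delta_k(A)=\lim_{m\to\infty}\sup_{A\in\A}\sum_{n>m}\lambda_n(A)\log\frac nm ,
$$
where $\lambda_n(A)$ are the eigenvalues of $A$ in nonincreasing order (theorem \ref{sets}). In particular, the UA-property is equivalent to an energy bound of the above type imposed on the eigenvalues.

The main result is theorem \ref{main}. It shows that the largest value of $J$ which an \emph{arbitrary} family $\F$ of quantum operations can produce from a set of states with the UA-property is exactly
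$$
\nu(\F)=\lim_{m\to\infty}\,\sup_{\Phi\in\F}\,\inf\,\Bigl\|\sum_{i,j>m}\log\frac{\min\{i,j\}}{m}\;V_j^*\pr{e_i}V_j\Bigr\|,
$$
the infimum being over Kraus representations $\{V_j\}$ of $\Phi$ and orthonormal bases $\{e_i\}$ of the output space. The theorem also describes all families preserving the UA-property of compact sets, of bounded sets and of all sets. As consequences we obtain the structure of the operations preserving continuity of the entropy and prove the conjecture of Shirokov and Bulinski (subsection 5.2). A related argument determines the entanglement of assistance of any state to within one bit (subsection 4.3).

The weight $\min\{i,j\}$ has a model in Flanders' theorem \cite{Fl}: the matrices of a linear space of matrices of bounded rank are supported, in suitable bases, by boundedly many rows and columns. Analytic splittings into a row part and a column part are known from the noncommutative Khintchine and Grothendieck inequalities \cite{LPX,HM}. The theorem of Lust-Piquard and Xu \cite{LPX} for symmetric operator spaces is the closest result to our splitting, and we borrow from this theory the scheme of Gaussian averaging followed by a minimax argument. Those inequalities lose a constant factor. The formula for $\nu(\F)$ needs an estimate without such a loss, which is provided by lemma \ref{gauss}.

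\section{Preliminaries}

Let $\Hs$, $\Hs'$ and $\Ks$ be separable infinite-dimensional Hilbert spaces. We denote by $\T_+(\Hs)$ the cone of positive trace-class operators in $\Hs$ with the trace norm metric, and by $\T_1(\Hs)$ its subset of operators with trace $\leq1$. States are operators in $\T_+(\Hs)$ with unit trace. Logarithms are natural, $\log^+x=\max\{\log x,0\}$, $\eta(x)=-x\log x$ and $0\cdot\infty=0$. All sets and families are assumed nonempty.

The entropy is extended to $\T_+(\Hs)$ by the formula $H(A)=\Tr\eta(A)-\eta(\Tr A)$. This function is nonnegative, lower semicontinuous and homogeneous of degree one. Continuity of $H$ on a set includes its finiteness. For a summable sequence of nonnegative numbers, $H(\{x_i\})$ is the entropy of the corresponding diagonal operator. We will use the standard inequalities
\begin{gather}
H(A)+H(B)\leq H(A+B)\leq H(A)+H(B)+H(\{\Tr A,\Tr B\}),\label{mix}\\
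H(A)\leq-\Tr A\log F+(\Tr A)\log\Tr F,\qquad 0\neq F\in\T_+(\Hs).\label{gibbs}
\end{gather}
Here $-\Tr A\log F\in(-\infty,+\infty]$ is computed in an eigenbasis of $F$. By (\ref{mix}) the entropy is monotone in the operator order.

Following \cite{Sh}, let $H_k(A)$ be the supremum of $\sum_iH(A_i)$ over all countable decompositions $A=\sum_iA_i$ into positive operators of rank $\leq k$. Then $H_k(A)\leq(\Tr A)\log k$. We put $\Delta_k=H-H_k$, so that $H=\Delta_1\geq\Delta_2\geq\ldots\geq0$. A set $\A\subset\T_+(\Hs)$ has the \emph{UA-property} if $\lim_k\sup_{A\in\A}\Delta_k(A)=0$. Let
$$
D(\A)=\{B\in\T_+(\Hs)\,|\,B\leq A\ \textrm{for some}\ A\in\A\}.
$$
We define $J(\A)$ as the supremum of $\limsup_nH(B_n)-H(B_0)$ over all sequences $\{B_n\}\subset D(\A)$ converging to an operator $B_0\in D(\A)$. If $H$ is not finite on $D(\A)$, we put $J(\A)=+\infty$. Thus $J(\A)=0$ means continuity of the entropy on $D(\A)$.

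A nondecreasing sequence $h=\{h_n\}_{n\geq1}$ of nonnegative numbers is called a \emph{Gibbs sequence} if $\sum_ne^{-\beta h_n}<+\infty$ for all $\beta>0$. This holds if $h_n/\log n\to+\infty$.

A \emph{quantum operation} from $\Hs$ to $\Hs'$ is a map with a Kraus representation $\Phi(A)=\sum_{j=1}^{\infty}V_jAV_j^*$, where $\sum_jV_j^*V_j\leq I$ and zero terms are allowed. It is a \emph{channel} if $\sum_jV_j^*V_j=I$. We write $\Phi[\varphi]$ for $\Phi(\pr{\varphi})$. For a family $\F$ of operations we put $Q_\F(\A)=\{\Phi(A)\,|\,\Phi\in\F,\,A\in\A\}$.

Fix an orthonormal basis $\{f_j\}$ of $\Ks$. The \emph{complementary} operation is
$$
\widetilde\Phi(A)=\sum_{j,l}(\Tr V_jAV_l^*)\,|f_j\rangle\langle f_l|,
$$
and $H(\widetilde\Phi(A))$ is called the \emph{entropy exchange}. The nonzero eigenvalues of $\widetilde\Phi(A)$ do not depend on the Kraus representation, and for given $A$ this representation can be chosen to make $\widetilde\Phi(A)$ diagonal. The operation $\Phi$ is complementary to $\widetilde\Phi$. The operators $\Phi[\varphi]$ and $\widetilde\Phi[\varphi]$ have the same nonzero eigenvalues.

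The formula $X_\varphi f_j=V_j\varphi$ defines a Hilbert--Schmidt operator $X_\varphi:\Ks\to\Hs'$. It depends linearly on $\varphi\in\Hs$ and satisfies
$$
X_\varphi X_\varphi^*=\Phi[\varphi],\qquad \|X_\varphi\|_2\leq\|\varphi\|.
$$
Any other orthonormal basis $\{f'_j\}$ of $\Ks$ gives another Kraus representation of $\Phi$, namely $V'_j\varphi=X_\varphi f'_j$.

\section{The approximators of the von Neumann entropy}

\subsection{Explicit formulae}

\begin{theorem}\label{formula}
Let $A\in\T_+(\Hs)$ and $k\in\mathbb{N}$. Then
\begin{equation}\label{dual}
\Delta_k(A)=\min_{0\leq F\leq I,\ \Tr F\leq k}\bigl(-\Tr A\log F\bigr)=\max_{0\leq B\leq A}\bigl(H(B)-(\Tr B)\log k\bigr).
\end{equation}
If $\,\mathrm{rank}\,A\leq k$, this value is zero. Otherwise it is positive and
\begin{equation}\label{water}
\Delta_k(A)=\sum_n\lambda_n(A)\log^+\frac{t}{\lambda_n(A)},\quad\textit{where}\quad\sum_n\min\Bigl\{1,\frac{\lambda_n(A)}{t}\Bigr\}=k.
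\end{equation}
\end{theorem}

The distribution $(\mu_1,\ldots,\mu_k)$ used in the proof was introduced, for finite alphabets, by Cicalese, Gargano and Vaccaro \cite{CGV}. In finite dimensions (\ref{water}) can also be deduced from their result and the majorization criterion of Jonathan and Plenio \cite{JP}. The optimal ensemble is obtained by systematic sampling \cite{Mad}.\medskip

\textbf{Proof.} For admissible $F$ and $B$, inequality (\ref{gibbs}) gives
\begin{equation}\label{weak}
H(B)-(\Tr B)\log k\leq-\Tr B\log F\leq-\Tr A\log F.
\end{equation}
If $\mathrm{rank}\,A\leq k$, take $B=0$ and let $F$ be the support projector of $A$.

Let $\mathrm{rank}\,A>k$. We may assume that $A=\sum_n\lambda_n\pr{u_n}$ is a state, and we work in its support. The number $t>0$ in (\ref{water}) exists by continuity. Put
$$
q_n=\min\{1,\lambda_n/t\},\qquad\mu_n=\max\{\lambda_n,t\},\qquad M=\sum_n\mu_n\pr{u_n}.
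$$
Then $q_n\mu_n=\lambda_n$. Fewer than $k$ of the $q_n$ are equal to $1$, so
$$
\sum_{n\leq k}\mu_n=kt+\sum_n(\lambda_n-t)_+=\sum_n\min\{\lambda_n,t\}+\sum_n(\lambda_n-t)_+=1.
$$
We claim that $H_k(A)=-\Tr A\log M$.

Let $0\leq C\leq A$ have rank $\leq k$, with positive eigenvalues $c_l$ and eigenvectors $w_l$. By Ky Fan's principle $\sum_l\langle w_l|M|w_l\rangle\leq1$. Hence (\ref{gibbs}) and concavity of the logarithm give
$$
H(C)\leq-\sum_lc_l\log\langle w_l|M|w_l\rangle\leq-\Tr C\log M.
$$
Summing over a decomposition of $A$ we get $H_k(A)\leq-\Tr A\log M$.

For the converse, cut $[0,k)$ into consecutive half-open intervals of lengths $q_n$. Let $\theta$ be uniformly distributed in $[0,1)$, and let $S$ be the set of those $n$ whose interval contains one of the points $\theta,\theta+1,\ldots,\theta+k-1$. The set $S$ has $k$ elements and contains every $n$ with $q_n=1$. A given $n$ belongs to $S$ with probability $q_n$. So the operators $\rho_S=\sum_{n\in S}\mu_n\pr{u_n}$ form a countable ensemble of states of rank $k$ with the average $A$. Since $H(\rho_S)=-\Tr\rho_S\log M$, the claim follows.

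Thus $\Delta_k(A)=-\sum_n\lambda_n\log q_n$, which is (\ref{water}). For $F=\sum_nq_n\pr{u_n}$ and $B=tF$ both ends of (\ref{weak}) equal this sum, because $tq_n=\lambda_n$ whenever $q_n<1$. This proves (\ref{dual}). $\square$\medskip

For natural $m$ put $T_m(A)=\sum_{n>m}\lambda_n(A)\log(n/m)$.

\begin{corollary}\label{tools}
{\rm A)} If $A=\sum_n\pr{w_n}$ for arbitrary vectors $w_n$, and if $q_n\in[0,1]$ and $\sum_nq_n\leq k$, then $\Delta_k(A)\leq-\sum_n\|w_n\|^2\log q_n$. Equality holds for the spectral decomposition and suitable nonincreasing weights $q_n$.

{\rm B)} The function $\Delta_k$ is homogeneous and nondecreasing in each eigenvalue, and $\Delta_{k+l}(A+B)\leq\Delta_k(A)+\Delta_l(B)$.

{\rm C)} $T_k(A)\leq\Delta_k(A)$. If $s>1$ and $k\geq ms/(s-1)$, then $\Delta_k(A)\leq s\,T_m(A)$.

{\rm D)} If $A,B\in\T_+(\Hs)$ and $\|A-B\|_1\leq\varepsilon$, then
$$
H(A)\leq H(B)+\Delta_k(A)+\varepsilon\log k+H(\{\Tr A,\varepsilon\}).
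$$
\end{corollary}

\textbf{Proof.} A) The Gram matrix of the vectors $w_n$ has the same nonzero eigenvalues as $A$. Apply (\ref{dual}) to it with $F=\mathrm{diag}(q_n)$. The optimal weights were found in the proof of theorem \ref{formula}.

B) These properties, known from \cite[Lemma 8]{Sh}, follow at once from A.

C) The optimal weights are nonincreasing, so $q_n\leq\min\{1,k/n\}$. This gives the first inequality. For the second take $q_n=\min\{1,(m/n)^s\}$; their sum is at most $m+m/(s-1)$.

D) By Mirsky's inequality $\sum_n|\lambda_n(A)-\lambda_n(B)|\leq\varepsilon$, so we may assume that $A$ and $B$ are diagonal in the same basis. Let $C$ be their entrywise minimum. Then $H(C)\leq H(B)$, and $H(A-C)\leq\Delta_k(A)+\varepsilon\log k$ by (\ref{dual}). Apply (\ref{mix}) to $A=C+(A-C)$. $\square$

\subsection{The uniform approximation property}

\begin{theorem}\label{sets}
For an arbitrary set $\A\subset\T_+(\Hs)$,
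\begin{equation}\label{jump}
J(\A)=\lim_{k\to\infty}\sup_{A\in\A}\Delta_k(A)=\lim_{m\to\infty}\sup_{A\in\A}T_m(A).
\end{equation}
The following properties are equivalent:
\begin{enumerate}[\upshape(i)]
\item the set $\A$ has the UA-property;
\item the entropy is continuous on $D(\A)$;
\item $\sup_{A\in\A}\sum_nh_n\lambda_n(A)<+\infty$ for some Gibbs sequence $h$.
\end{enumerate}
If they hold and $\A$ is bounded, the entropy is uniformly continuous on $D(\A)$.
\end{theorem}

\textbf{Proof.} The two limits in (\ref{jump}) coincide by corollary \ref{tools}C. Denote their value by $\Delta$. Assertions B and D of that corollary give $J(\A)\leq\Delta$, as well as the statement about uniform continuity.

Let $0<c<\Delta$ and $\delta>0$. Choose $k$ with $\delta\log k>c$ and $A\in\A$ with $\Delta_k(A)>c$. By (\ref{dual}) there is $B\leq A$ such that $H(B)>c+(\Tr B)\log k$. The operator $B'=\min\{1,\delta/\Tr B\}B$ lies in $D(\A)$ and has trace $\leq\delta$. Whether or not $B'=B$, we have $H(B')>c$. Letting $\delta\to0$ we obtain a jump of size at least $c$ at the zero operator. This proves (\ref{jump}) and the equivalence of (i) and (ii).

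If (i) holds, choose $m_1<m_2<\ldots$ such that $\sup_\A T_{m_l}\leq2^{-l}$, and put $h_n=\sum_l\log^+(n/m_l)$. Then $h_n/\log n\to+\infty$ and $\sum_nh_n\lambda_n(A)\leq1$ on $\A$. If (iii) holds, corollary \ref{tools}A gives $\Delta_k(A)\leq\beta\sum_nh_n\lambda_n(A)$ for all $k\geq\sum_ne^{-\beta h_n}$, and $\beta>0$ is arbitrary. $\square$

\begin{remark}
Without compactness, $D(\A)$ cannot be replaced by $\A$ in (ii); see \cite[Remark 5]{Sh}. Criterion (iii) is of de la Vall\'ee Poussin type, and for a single state it is \cite[Proposition 4]{EC}. The jump of the entropy along a given sequence was expressed through $\Delta_k$ in \cite[Proposition 3]{DJ}.
\end{remark}

\section{On the output entropy at pure states}

For an operation $\Phi$ put
$$
d_k(\Phi)=\sup_{\|\varphi\|=1}\Delta_k(\Phi[\varphi]).
$$
In particular, $d_1(\Phi)$ is the supremum of the output entropy over pure states. For a nondecreasing sequence $h$ of nonnegative numbers put
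\begin{equation}\label{N-def}
N(\Phi,h)=\inf\,\sup_{\|\varphi\|=1}\sum_{i,j}h_{\min\{i,j\}}\,|\langle e_i|V_j\varphi\rangle|^2.
\end{equation}
The infimum is over all Kraus representations $\{V_j\}$ of $\Phi$ and all orthonormal bases $\{e_i\}$ of $\Hs'$. We write $N_m(\Phi)$ when $h_n=\log^+(n/m)$.

The aim of this section is to compare $d_k$ with $N_m$. One direction is elementary.

\begin{lemma}\label{easy}
For every unit vector $\varphi$ we have $\sum_nh_{\lceil n/2\rceil}\lambda_n(\Phi[\varphi])\leq N(\Phi,h)$.
\end{lemma}

\textbf{Proof.} Fix $\{V_j\}$ and $\{e_i\}$. The matrix of $X_\varphi$ has the entries $x_{ij}=\langle e_i|V_j\varphi\rangle$. Deleting its first $r$ rows and $r$ columns is a perturbation of rank $\leq2r$. So the Eckart--Young theorem gives
$$
\sum_{n>2r}\lambda_n(\Phi[\varphi])\leq\sum_{i,j>r}|x_{ij}|^2,\qquad r=0,1,\ldots
$$
Multiply by $h_{r+1}-h_r$, where $h_0=0$, and sum over $r$. $\square$

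\subsection{The Gaussian estimate}

The Hilbert--Schmidt operators from $\Ks$ to $\Hs'$ form a Hilbert space with the inner product $\langle Z,Y\rangle=\Tr Z^*Y$. For $\sigma\in\T_+(\Hs')$ and $\tau\in\T_+(\Ks)$ let $W_{\sigma,\tau}$ be the positive operator $Y\mapsto\frac12(\sigma Y+Y\tau)$ in this space. For $t>0$ put
\begin{equation}\label{R-def}
\begin{split}
R_t(Y;\sigma,\tau)&=\langle Y,(t+W_{\sigma,\tau})^{-1}Y\rangle\\
&=\sup_Z\Bigl[2\,\mathrm{Re}\langle Z,Y\rangle-t\|Z\|_2^2-\tfrac12\Tr\sigma ZZ^*-\tfrac12\Tr\tau Z^*Z\Bigr].
\end{split}
\end{equation}
The operators $ZZ^*$ and $Z^*Z$ are compact. Hence $R_t$ is a convex function of $(\sigma,\tau)$, lower semicontinuous in the weak* topology of the trace class regarded as the dual of the compact operators.

Let $\gamma_1,\gamma_2,\ldots$ be independent standard complex Gaussian variables, so that $\E|\gamma_a|^2=1$. The next proof starts with the integration by parts for resolvents that is familiar from random matrix theory (cf.\ \cite{HT}).

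\begin{lemma}\label{gauss}
Let $Y_1,\ldots,Y_n$ be Hilbert--Schmidt operators, $X=\sum_a\gamma_aY_a$, $\sigma=\sum_aY_aY_a^*$ and $\tau=\sum_aY_a^*Y_a$. Then for all $t>0$
$$
\sum_aR_t(Y_a;\sigma,\tau)\leq\E\Tr\log(I+t^{-1}XX^*).
$$
\end{lemma}

\textbf{Proof.} Let $s>0$. Since $I-X^*(s+XX^*)^{-1}X=s(s+X^*X)^{-1}$, the Wirtinger derivative of $(s+XX^*)^{-1}X$ with respect to $\gamma_a$ is
$$
s\,(s+XX^*)^{-1}Y_a(s+X^*X)^{-1}.
$$
The function $(s+XX^*)^{-1}X$ is smooth in $\gamma$ and has bounded first derivatives. So we may use the rule $\E\bar\gamma_af=\E\partial f/\partial\gamma_a$ and obtain
\begin{align*}
\frac1s\,\E\Tr X^*(s+XX^*)^{-1}X&=\sum_a\E\langle Y_a,(s+XX^*)^{-1}Y_a(s+X^*X)^{-1}\rangle\\
&\geq\sum_a\E\langle Y_a,(s+W_{XX^*,X^*X})^{-2}Y_a\rangle.
\end{align*}
The inequality holds because left and right multiplications commute and $(s+x)(s+y)\leq(s+\frac{x+y}2)^2$ for $x,y\geq0$. Integration over $s\in(t,+\infty)$ gives
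$$
\E\Tr\log(I+t^{-1}XX^*)\geq\sum_a\E R_t(Y_a;XX^*,X^*X).
$$
It remains to note that $\E XX^*=\sigma$, $\E X^*X=\tau$ and that $R_t$ is a supremum of affine functions by (\ref{R-def}). $\square$\medskip

We call $\xi=\sum_{a=1}^n\gamma_a\varphi_a$ a \emph{normalized Gaussian vector} if $\varphi_a\in\Hs$ and $\sum_a\|\varphi_a\|^2=1$. For a locally bounded measurable function $w\geq0$ on $(0,+\infty)$ put
$$
C(\Phi,w)=\sup_\xi\int_0^\infty w(t)\,\E\Bigl[\Tr\log(I+t^{-1}\Phi[\xi])-\frac{\Tr\Phi[\xi]}{1+t}\Bigr]dt,
$$
the supremum being over all such vectors. The expectation here is nonnegative. This follows from lemma \ref{gauss} with $Y_a=X_{\varphi_a}$, since then $W_{\sigma,\tau}\leq I$.

\begin{property}\label{key}
If the numbers
$$
h_n=\int_0^\infty w(t)\Bigl[\frac1{t+1/n}-\frac1{t+1}\Bigr]dt
$$
are finite, then $N(\Phi,h)\leq C(\Phi,w)$ for every operation $\Phi$.
\end{property}

\textbf{Proof.} Assume that $C=C(\Phi,w)$ is finite. The set $\mathcal{C}=\T_1(\Hs')\times\T_1(\Ks)$ is convex, and it is compact and metrizable in the weak* topology. For $r>1$ and $\varphi\in\Hs$ consider the function
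$$
g_{r,\varphi}(\sigma,\tau)=\int_{1/r}^rw(t)\Bigl[R_t(X_\varphi;\sigma,\tau)-\frac{\|X_\varphi\|_2^2}{1+t}\Bigr]dt
$$
on $\mathcal{C}$. The integrand is nonnegative since $W_{\sigma,\tau}\leq I$. The function is finite and convex, and it is lower semicontinuous by Fatou's lemma.

Any convex combination of the functions $g_{r,\varphi}$ with $\|\varphi\|=1$ has the form $\sum_ag_{r,\varphi_a}$, where $\sum_a\|\varphi_a\|^2=1$. By lemma \ref{gauss} it does not exceed $C$ at the point
$$
\Bigl(\sum_aX_{\varphi_a}X_{\varphi_a}^*,\ \sum_aX_{\varphi_a}^*X_{\varphi_a}\Bigr)\in\mathcal{C}.
$$
We use the minimax theorem \cite{Fan} in the following form: if each member of a convex family of finite convex lower semicontinuous functions on a compact convex set is $\leq C$ at some point, then all of them are $\leq C$ at a common point. Thus the compact set
$$
\{(\sigma,\tau)\in\mathcal{C}\,|\,g_{r,\varphi}(\sigma,\tau)\leq C\ \textrm{for all unit vectors}\ \varphi\}
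$$
is nonempty. These sets decrease as $r$ grows, so they have a common point $(\sigma,\tau)$.

By lemma \ref{number} in the Appendix there are orthonormal eigenbases $\{e_i\}$ of $\sigma$ and $\{f'_j\}$ of $\tau$ whose eigenvalues are at most $1/i$ and $1/j$ respectively. The operators $|e_i\rangle\langle f'_j|$ form an orthonormal eigenbasis of $W_{\sigma,\tau}$, with eigenvalues at most $1/\min\{i,j\}$. Letting $r\to\infty$ we obtain, by monotone convergence,
$$
\sum_{i,j}h_{\min\{i,j\}}|\langle e_i|X_\varphi f'_j\rangle|^2\leq C,\qquad\|\varphi\|=1.
$$
This is the sum in (\ref{N-def}) for the Kraus operators $V'_j\varphi=X_\varphi f'_j$. $\square$

\subsection{Some implications}

Let $w_\delta$ be the indicator function of $(0,\delta]$.

\begin{property}\label{compare}
Let $\Phi$ be a quantum operation and $s>1$.

{\rm A)} $N_1(\Phi)-1\leq d_1(\Phi)\leq N_1(\Phi)+1+\log(2N_1(\Phi)+2)$.

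{\rm B)} $d_k(\Phi)\leq sN_m(\Phi)$ if $k\geq2ms/(s-1)$.

{\rm C)} For each $k$ there is a function $\varepsilon_{k,s}(\delta)$, independent of $\Phi$ and tending to zero as $\delta\to0$, such that
$$
C(\Phi,w_\delta)\leq s\,d_k(\Phi)+\varepsilon_{k,s}(\delta).
$$
Moreover, $N_m(\Phi)\leq C(\Phi,w_{1/(m-1)})$ for all $m\geq2$.
\end{property}

\textbf{Proof.} A) Take $w=1$ in proposition \ref{key}; then $h_n=\log n$. We have
$$
\int_0^\infty\Bigl[\log\Bigl(1+\frac\lambda t\Bigr)-\frac\lambda{1+t}\Bigr]dt=\eta(\lambda)+\lambda.
$$
Let $p=\Tr\Phi[\xi]$. For an eigenvalue $\lambda$ of $\Phi[\xi]$ the integrand is at least $\lambda[(t+p)^{-1}-(t+1)^{-1}]$. So the negative parts contribute at most $p\log^+p$ in total, and Fubini's theorem applies. Since $\eta(p)+p\leq1$ and $\E\|\xi\|^2=1$, we get
$$
N_1(\Phi)\leq\sup_\xi\E\bigl[H(\Phi[\xi])+\eta(p)+p\bigr]\leq d_1(\Phi)+1.
$$
Next, apply (\ref{gibbs}) to $\Phi[\varphi]$ with the operator $F$ that has the eigenvalues $\lceil n/2\rceil^{-s}$ in an eigenbasis of $\Phi[\varphi]$. Together with lemma \ref{easy} this gives $d_1(\Phi)\leq sN_1(\Phi)+\log\frac{2s}{s-1}$. Take $s=1+1/N_1(\Phi)$, or let $s\to\infty$ if $N_1(\Phi)=0$.

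B) By lemma \ref{easy} we have $T_{2m}(\Phi[\varphi])\leq N_m(\Phi)$ for unit vectors $\varphi$. Apply corollary \ref{tools}C.

C) The function $\Gamma_\delta(\lambda)=\int_0^\delta\log(1+\lambda/t)\,dt$ is concave, with derivative $\log(1+\delta/\lambda)$. Using its tangent at the point $n^{-s}$ we obtain
\begin{align*}
\Gamma_\delta(\lambda)&\leq\Gamma_\delta(n^{-s})+\lambda\log(1+\delta n^s)\\
&\leq\Gamma_\delta(n^{-s})+\lambda\log(1+\delta k^s)+s\lambda\log^+(n/k).
\end{align*}
Put $\lambda=\lambda_n(\Phi[\xi])$ and sum over $n$. Since $T_k(\Phi[\xi])\leq\|\xi\|^2d_k(\Phi)$ by corollary \ref{tools}C, taking the expectation gives the required bound with
$$
\varepsilon_{k,s}(\delta)=\sum_n\Gamma_\delta(n^{-s})+\log(1+\delta k^s).
$$
This tends to zero by dominated convergence, as $\Gamma_1(\lambda)\leq\lambda\log(1+1/\lambda)+\lambda$.

Finally, the sequence corresponding to $w_\delta$ in proposition \ref{key} is $h_n=\log\frac{1+n\delta}{1+\delta}$. For $\delta=1/(m-1)$ it equals $\log\frac{m-1+n}{m}\geq\log^+\frac nm$. $\square$

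\subsection{A sharp estimate for the concave roof}

Proposition \ref{compare}A concerns the supremum of the output entropy over all pure states. For a fixed average input state, Gaussian averaging gives an estimate with optimal constants. It is not needed in section 5.

For a channel $\Phi$ and a state $\rho$ let $\hat H_\Phi(\rho)$ be the supremum of $\sum_aH(\Phi[\varphi_a])$ over all countable decompositions $\rho=\sum_a\pr{\varphi_a}$. This is the entanglement of assistance \cite{EoA} of the joint state of the output and the environment, and every bipartite state arises in this way. Its regularization is the smaller of the two marginal entropies \cite{SVW}; Buscemi and Datta \cite{BD} asked for a one-shot analogue of that formula.

Let $\omega$ be the result of applying $\mathrm{Id}\otimes\Phi$ to a purification of $\rho$. Put
$$
L(\Phi,\rho)=-\Tr\omega\log\bigl(\omega+I\otimes\Phi(\rho)\bigr).
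$$
This quantity does not depend on the purification.

\begin{property}\label{onebit}
For every channel $\Phi$ and every state $\rho$,
$$
L(\Phi,\rho)\leq\hat H_\Phi(\rho)\leq L(\Phi,\rho)+\log2.
$$
Neither of the constants $0$ and $\log2$ can be improved.
\end{property}

\textbf{Proof.} Take any decomposition $\rho=\sum_a\pr{\varphi_a}$ and put $\sigma=\Phi(\rho)$. Let $Y:\Ks\to\ell_2\otimes\Hs'$ be the column with the entries $Y_a=X_{\varphi_a}$. We may take $\omega=YY^*$. Then $L(\Phi,\rho)=\int_0^\infty[u(t)-(1+t)^{-1}]\,dt$, where
\begin{equation}\label{u}
\begin{split}
u(t)&=\Tr Y^*(t+I\otimes\sigma+YY^*)^{-1}Y\\
&=\sup_Z\Bigl[2\,\mathrm{Re}\,\Tr Z^*Y-t\|Z\|_2^2-\sum_a\Tr\sigma Z_aZ_a^*-\|Y^*Z\|_2^2\Bigr].
\end{split}
\end{equation}
The supremum is over Hilbert--Schmidt columns $Z=(Z_a)$.

Let $\xi=\sum_a\gamma_a\varphi_a$, $X=\sum_a\gamma_aY_a$ and $G=\sum_a\gamma_aZ_a$. These series converge in $L^4$. We have
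$$
\Tr X^*(t+XX^*)^{-1}X\geq2\,\mathrm{Re}\,\Tr G^*X-t\|G\|_2^2-\|X^*G\|_2^2.
$$
By Wick's formula $\E\|X^*G\|_2^2=\sum_a\Tr\sigma Z_aZ_a^*+\|Y^*Z\|_2^2$. Hence $\E\Tr XX^*(t+XX^*)^{-1}\geq u(t)$. Subtract $(1+t)^{-1}$ and integrate, justifying Fubini's theorem as in proposition \ref{compare}A. This gives
$$
L(\Phi,\rho)\leq\E H(\Phi[\xi])+\E\eta(\|\xi\|^2)\leq\E H(\Phi[\xi]),
$$
where the last step is Jensen's inequality. The right side is the mean output entropy of a continuous ensemble of pure states with the barycenter $\rho$ (the Scrooge ensemble \cite{JRW}). For a nonnegative lower semicontinuous function on pure states, the suprema over continuous and over countable ensembles coincide \cite[Proposition 1]{Sh}. This proves the lower bound.

For the upper bound write the singular value decompositions $Y_a=\sum_i\sqrt{\lambda_{ai}}\,|x_{ai}\rangle\langle y_{ai}|$ and put
$$
p_{ai}=\langle x_{ai}|\sigma|x_{ai}\rangle+\langle y_{ai}|Y^*Y|y_{ai}\rangle,\qquad
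Z_a=\sum_i\frac{\sqrt{\lambda_{ai}}}{t+p_{ai}}\,|x_{ai}\rangle\langle y_{ai}|.
$$
The operator $Y^*Z=\sum_aY_a^*Z_a$ is selfadjoint. Therefore
$$
\|Y^*Z\|_2^2=\Tr(Y^*Z)^2=\Tr(ZY^*)^2\leq\|ZY^*\|_2^2=\sum_a\Tr Y^*YZ_a^*Z_a.
$$
So (\ref{u}) yields $u(t)\geq\sum_{a,i}\lambda_{ai}/(t+p_{ai})$. Integrating, and using (\ref{gibbs}) with $\sum_ip_{ai}\leq2$, we get
$$
L(\Phi,\rho)\geq-\sum_{a,i}\lambda_{ai}\log p_{ai}\geq\sum_aH(\Phi[\varphi_a])-\log2.
$$
The decomposition was arbitrary, so the upper bound follows.

The upper bound is attained at every pure state $\rho$. For the identity channel and the chaotic state of rank $n$ we have $\hat H_\Phi=0$ and $L=-\log(1+1/n)$, which tends to $0$. $\square$

\section{The continuity conditions}

\subsection{Families of quantum operations}

The passage from pure inputs to arbitrary ones is given by the following lemma.

\begin{lemma}\label{mixed}
For any operation $\Phi$ with Kraus operators $V_j$ and any $A\in\T_+(\Hs)$,
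\begin{align}
\Delta_{kl}(\Phi(A))&\leq\Delta_k(A)+d_l(\Phi)\,\Tr A,\label{m1}\\
\Delta_{kl}(\Phi(A))&\leq\Delta_k(A)+\Delta_l\bigl(\mathrm{diag}(\Tr V_jAV_j^*)\bigr).\label{m2}
\end{align}
\end{lemma}

\textbf{Proof.} Let $A=\sum_n\lambda_n\pr{u_n}$ be the spectral decomposition, and let $q_n$ be the optimal weights for $\Delta_k(A)$ in corollary \ref{tools}A. Let $\Phi[u_n]=\sum_r\pr{w_{nr}}$ be spectral decompositions, with the optimal weights $q_{nr}$ for $\Delta_l(\Phi[u_n])$. To get (\ref{m1}), apply corollary \ref{tools}A to the vectors $\sqrt{\lambda_n}\,w_{nr}$ with the weights $q_nq_{nr}$, noting that $\sum_r\|w_{nr}\|^2\leq1$. To get (\ref{m2}), apply it to the vectors $\sqrt{\lambda_n}\,V_ju_n$ with the weights $q_nq'_j$, where the $q'_j$ are optimal for the last term in (\ref{m2}). $\square$\medskip

For a family $\F$ of quantum operations put
$$
\nu(\F)=\lim_{m\to\infty}\sup_{\Phi\in\F}N_m(\Phi),\qquad\widetilde\F=\{\widetilde\Phi\,|\,\Phi\in\F\}.
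$$
We say that $\F$ \emph{preserves the UA-property} of sets from a given class if $Q_\F(\A)$ has this property whenever a set $\A$ from the class has it. By theorem \ref{sets} the UA-property of $Q_\F(\A)$ is equivalent to continuity of the entropy on $D(Q_\F(\A))$. So it is exactly what is needed for $Q_\F$ to be admissible among the set-operations in \cite[Theorem 2C]{Sh}, which include $D$.

\begin{theorem}\label{main}
Let $\F$ be an arbitrary family of quantum operations.

{\rm A)} For every bounded set $\A\subset\T_+(\Hs)$,
\begin{equation}\label{main-ineq}
J(Q_\F(\A))\leq J(\A)+\nu(\F)\sup_{A\in\A}\Tr A.
\end{equation}
If $\A$ is the set of pure states, then $J(\A)=0$ and equality holds.

{\rm B)} The family $\F$ preserves the UA-property of bounded sets if and only if $\nu(\F)=0$. This holds if and only if $\,\sup_{\Phi\in\F}N(\Phi,h)<+\infty$ for some Gibbs sequence $h$.

{\rm C)} Let $\{u_i\}$ be an orthonormal basis of $\Hs$. The family $\F$ preserves the UA-property of compact sets if and only if $\,\sup_{\Phi\in\F}N_1(\Phi)<+\infty$ and each of the sets $\{\Phi[u_i]\,|\,\Phi\in\F\}$ has the UA-property.

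{\rm D)} The family $\F$ preserves the UA-property of all sets if and only if there is $m$ with the following property: every $\Phi\in\F$ is the sum of an operation with at most $m$ Kraus operators and an operation whose outputs are supported by a subspace of dimension at most $m$.

{\rm E)} Let $\A$ be a given set with the UA-property. Then $Q_\F(\A)$ has the UA-property if and only if $Q_{\widetilde\F}(\A)$ has it.
\end{theorem}

\textbf{Proof.} A) Let $d=\lim_k\sup_{\Phi\in\F}d_k(\Phi)$. Proposition \ref{compare}B gives $d\leq s\,\nu(\F)$ for all $s>1$. Proposition \ref{compare}C gives $\nu(\F)\leq s\sup_{\Phi\in\F}d_k(\Phi)$ for all $k$ and all $s>1$. Hence $d=\nu(\F)$. Now (\ref{main-ineq}) follows from (\ref{m1}) and (\ref{jump}). For the set of pure states, (\ref{jump}) gives $J(\A)=0$ and $J(Q_\F(\A))=d$.

B) The first statement follows from A. Suppose that $\nu(\F)=d=0$. By proposition \ref{compare}C there are $\delta_l\in(0,2^{-l}]$ such that $C(\Phi,w_{\delta_l})\leq2^{-l}$ for all $\Phi\in\F$ and $l\geq1$. Apply proposition \ref{key} with $w=\sum_lw_{\delta_l}$. It gives $N(\Phi,h)\leq1$ on $\F$, where
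$$
h_n=\sum_l\log\frac{1+n\delta_l}{1+\delta_l}.
$$
These numbers are finite and $h_n/\log n\to+\infty$.

Conversely, let $N(\Phi,h)$ be bounded on $\F$ for a Gibbs sequence $h$. By lemma \ref{easy} the set of outputs at pure states satisfies condition (iii) of theorem \ref{sets} with the Gibbs sequence $\{h_{\lceil n/2\rceil}\}$. So $d=0$.

C) By proposition \ref{compare}A the first condition means that $c=\sup_{\Phi\in\F}d_1(\Phi)$ is finite.

If $c=+\infty$, choose $\Phi_n\in\F$ and unit vectors $\varphi_n$ with $H(\Phi_n[\varphi_n])\geq n^2$. The set consisting of $0$ and the operators $n^{-1}\pr{\varphi_n}$ is compact and has the UA-property. Its image contains a sequence tending to $0$ along which the entropy is unbounded. So the first condition is necessary. The second is necessary because the one-point sets $\{\pr{u_i}\}$ have the UA-property.

Suppose that both conditions hold. Let $\A$ be a compact set with the UA-property; by homogeneity we may assume that $\A\subset\T_1(\Hs)$. Put $P_r=\sum_{i\leq r}\pr{u_i}$ and $A_r=(I-P_r)A(I-P_r)$. By compactness $\epsilon_r=\sup_{A\in\A}\Tr A_r$ tends to zero. We have $A\leq2P_r+2A_r$ and $\lambda_n(A_r)\leq\lambda_n(A)$. So corollary \ref{tools}B and (\ref{m1}) give
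$$
\Delta_{rl+k}(\Phi(A))\leq2\sum_{i\leq r}\Delta_l(\Phi[u_i])+2\Delta_k(A)+2c\,\epsilon_r.
$$
Take the supremum over $\Phi\in\F$ and $A\in\A$. Then let $k,l\to\infty$, and finally $r\to\infty$.

D) If the decompositions exist, then $\mathrm{rank}\,\Phi[\varphi]\leq2m$ for all $\Phi\in\F$ and all $\varphi$. So $d_{2m}(\Phi)=0$, and (\ref{m1}) gives $\Delta_{2mk}(\Phi(A))\leq\Delta_k(A)$.

Conversely, the cone of positive operators of rank $\leq1$ has the UA-property. If its image has this property, then by homogeneity some $\Delta_m$ vanishes on the image. Thus $\mathrm{rank}\,X_\varphi\leq m$ for all $\Phi\in\F$ and all $\varphi$.

Now we argue as Flanders \cite{Fl}. Fix $\Phi$, and let $X_\psi$ have the maximal rank $r\leq m$. Let $P$ and $P'$ be the projectors onto the ranges of $X_\psi$ and $X_\psi^*$. Then $(I-P)X_\varphi(I-P')=0$ for all $\varphi$. Otherwise some minor of order $r+1$ of $X_\psi+zX_\varphi$ would be a polynomial in $z$ with a nonzero linear term. Choose a basis of $\Ks$ whose first $r$ vectors span the range of $P'$. The corresponding Kraus operators $V_j$ with $j>r$ take values in the range of $P$.

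E) Choosing the Kraus representation that makes $\widetilde\Phi(A)$ diagonal, we get from (\ref{m2}) that $\Delta_{kl}(\Phi(A))\leq\Delta_k(A)+\Delta_l(\widetilde\Phi(A))$. The same holds with $\Phi$ and $\widetilde\Phi$ interchanged. $\square$

\begin{remark}
Assertion E is the counterpart, for the UA-property, of the relations between the output entropies of complementary operations in \cite[Sections 5 and 6]{OE}. Of the two conditions on Kraus operators imposed in \cite[Proposition 4F]{Sh}, the first can be omitted. Indeed, the second says that $H(\{\Tr V_jAV_j^*\}_{j\geq l})$ tends to zero uniformly, and by corollary \ref{tools}B this quantity bounds the last term in (\ref{m2}).
\end{remark}

\subsection{A single operation and tensor products}

An operation $\Phi$ \emph{preserves continuity of the entropy} if $A_n\to A_0$ and $H(A_n)\to H(A_0)<+\infty$ imply $H(\Phi(A_n))\to H(\Phi(A_0))<+\infty$. By \cite[Theorem 1]{PCE} this is equivalent to $d_1(\Phi)<+\infty$, and also to preservation of finiteness of the entropy. Below, boundedness of the output entropy or of the entropy exchange refers to the set of all input states.

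\begin{theorem}\label{structure}
For a quantum operation $\Phi$ the following properties are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\Phi$ preserves continuity of the entropy;
\item there are a Kraus representation $\{V_j\}$ of $\Phi$ and an orthonormal basis $\{e_i\}$ of $\Hs'$ such that
$$
\Bigl\|\sum_{i,j}\log\min\{i,j\}\;V_j^*\pr{e_i}V_j\Bigr\|<+\infty;
$$
\item $\Phi$ has Kraus operators $V_j=V'_j+V''_j$, where $\{V'_j\}$ defines an operation $\Phi'$ with bounded output entropy and $\{V''_j\}$ defines an operation $\Phi''$ with bounded entropy exchange.
\end{enumerate}
\end{theorem}

\textbf{Proof.} Properties (i) and (ii) are equivalent by proposition \ref{compare}A.

Assume (ii) and let $N$ be the norm in it. Put $V'_j=\sum_{i\leq j}\pr{e_i}V_j$ and $V''_j=V_j-V'_j$. These operators define quantum operations, and for every state $\rho$
$$
\sum_i(\log i)\,\langle e_i|\Phi'(\rho)|e_i\rangle\leq N,\qquad\sum_j(\log j)\,\Tr V''_j\rho V''^*_j\leq N.
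$$
By (\ref{gibbs}) with $F=\mathrm{diag}(n^{-2})$, the output entropy of $\Phi'$ and the entropy exchange of $\Phi''$ are at most $2N+\log(\pi^2/6)$.

Assume (iii). Then $\Phi[\varphi]\leq2\Phi'[\varphi]+2\Phi''[\varphi]$, and $H(\Phi''[\varphi])$ equals the entropy exchange of $\Phi''$ at $\pr{\varphi}$. So $d_1(\Phi)<+\infty$ by (\ref{mix}). $\square$\medskip

Thus the third class of \cite{SB} is obtained from the first two by adding Kraus operators. Adding the operations themselves is not enough, as the following example shows.

We will use a simple observation. A noncompact operator $K$ is bounded below by some $c>0$ on a closed infinite-dimensional subspace $\Hs_0$. So for every state $\sigma$ supported by $K\Hs_0$ there is $A\in\T_1(\Hs)$ with $KAK^*=c^2\sigma$. Hence \emph{all Kraus operators of an operation with bounded output entropy are compact} (cf.\ \cite[Section 3.2]{OE}).

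\begin{example}
Let $\{u_{ij}\}_{i,j\geq1}$ be an orthonormal basis of $\Hs$, and let $\Phi$ have the Kraus operators
$$
V_j=\sum_i(1+\log\min\{i,j\})^{-1/2}|e_i\rangle\langle u_{ij}|.
$$
Then $N_1(\Phi)\leq1$, so $\Phi$ preserves continuity of the entropy. Suppose that $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ and $\Phi_2$ are operations and $\Phi_1$ has bounded output entropy. Every Kraus operator of $\Phi_1$ has the form $\sum_jc_jV_j$ with $\{c_j\}\in\ell_2$. If $c_j\neq0$, it maps $u_{ij}$ to $c_j(1+\log j)^{-1/2}e_i$ for all $i\geq j$, so it is not compact. Hence $\Phi_1=0$. But the entropy exchange of $\Phi_2=\Phi$ is unbounded, since at the state $\sum_jp_j\pr{u_{1j}}$ it equals $H(\{p_j\})$. $\square$
\end{example}

The next corollary proves the conjecture stated in \cite[Section 3.3]{SB}.

\begin{corollary}\label{tensor}
Let $\Phi$ and $\Psi$ be channels with infinite-dimensional input spaces. The channel $\Phi\otimes\Psi$ preserves continuity of the entropy if and only if either both channels have bounded output entropy or both have bounded entropy exchange.
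\end{corollary}

\textbf{Proof.} Sufficiency follows from subadditivity of the entropy, as observed in \cite{SB}. Assume that $d=d_1(\Phi\otimes\Psi)$ is finite. Using product inputs we see that $d_1(\Phi)$ and $d_1(\Psi)$ are finite.

\emph{Step 1: $\Psi$ or $\widetilde\Psi$ has a noncompact Kraus operator.} Take $\{V_j\}$ and $\{e_i\}$ for $\Psi$ as in theorem \ref{structure}(ii), and let $N$ be the norm there. The operators $U_i=\sum_j|f_j\rangle\langle e_i|V_j$ are Kraus operators of $\widetilde\Psi$. Since $\Psi$ is a channel,
$$
\sum_{j\leq m}V_j^*V_j+\sum_{i\leq m}U_i^*U_i\geq\Bigl(1-\frac N{\log m}\Bigr)I.
$$
For large $m$ the left side is therefore not compact. The same argument applies to $\Phi$.

\emph{Step 2: if $\Psi$ has a noncompact Kraus operator $K$, then $\Phi$ has bounded entropy exchange.} Let $K$ be bounded below by $c>0$ on $\Hs_0$ as above. Any input state $\rho$ of $\Phi$ has a purification $\zeta\in\Hs\otimes K\Hs_0$, and $\zeta=(I\otimes K)\chi$ with $\|\chi\|\leq1/c$. Then $(\Phi\otimes\mathrm{Id})[\zeta]\leq(\Phi\otimes\Psi)[\chi]$, and hence
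$$
H(\widetilde\Phi(\rho))=H((\Phi\otimes\mathrm{Id})[\zeta])\leq d/c^2.
$$

\emph{Step 3.} Replacing both channels by their complementary channels leaves $d$ unchanged and interchanges the two alternatives in the statement. So by step 1 we may assume that $\Psi$ has a noncompact Kraus operator. By step 2 the output entropy of $\widetilde\Phi$ is bounded, so all Kraus operators of $\widetilde\Phi$ are compact. By step 1 the channel $\Phi$ then has a noncompact Kraus operator. Step 2, with the roles of the channels exchanged, shows that $\Psi$ also has bounded entropy exchange. $\square$

\section{Conclusion}

Theorems \ref{sets} and \ref{main} show that the known mechanisms of continuity of the entropy account for all cases of the UA-property. A set has this property exactly when its eigenvalues obey an energy bound with a Gibbs sequence. A family of operations preserves it on bounded sets exactly when such a bound holds for the smaller of two indices, the output level and the number of the Kraus operator. In both cases the size of the possible jumps is given by an identity.

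Two questions are left open. We do not know the best additive constant in the inequality $N_1(\Phi)\leq d_1(\Phi)+1$; its value does not affect the theorems above. We also do not know an analogue of theorem \ref{structure} for positive maps that are not completely positive, to which the criterion of \cite{PCE} still applies.

\section{Appendix}

The following lemma was used in the proof of proposition \ref{key}. It needs an argument only because an operator of infinite rank may have a kernel.

\begin{lemma}\label{number}
Every $\sigma\in\T_1(\Hs)$ has an orthonormal eigenbasis $\{e_i\}_{i\geq1}$ such that $\langle e_i|\sigma|e_i\rangle\leq1/i$ for all $i$.
\end{lemma}

\textbf{Proof.} The positive eigenvalues $s_1\geq s_2\geq\ldots$ satisfy $ns_n\leq1$. If there are finitely many of them, list a basis of the kernel after the corresponding eigenvectors. Otherwise $ns_n\to0$, so the nonnegative numbers $1/s_n-n$ tend to infinity. The integers
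$$
c_n=\min\Bigl\{\dim\ker\sigma,\ \min_{l\geq n}\lfloor1/s_l-l\rfloor\Bigr\}
$$
are nondecreasing and tend to $\dim\ker\sigma$. Give the $n$-th eigenvector the number $n+c_n$, which is at most $1/s_n$. Exactly $\dim\ker\sigma$ numbers remain unused, and we assign them to a basis of the kernel. $\square$

\end{document}
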